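\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Ramsey numbers of graphs with $m$ edges\\ and the Erd\H{o}s--Szekeres bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $r(G)$ is the least $N$ for which the edges of $K_N$ cannot be
colored red and blue without creating a monochromatic copy of $G$. Answering a
question of Erd\H{o}s, Sudakov proved that $r(G)\le 2^{250\sqrt m}$ for every graph
$G$ with $m$ edges and no isolated vertices. Dragani\'c and Sudakov recently lowered
the constant to $32$ and extended the result to any number of colors.

We prove that $r(G)\le 2^{3.3\sqrt m}$ when $m$ is large. Asymptotically, our
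exponent is only $7/6$ times the exponent in the Erd\H{o}s--Szekeres bound for the
complete graph with the same number of edges. For any number of colors, the same
proof comes within a factor $4/3$ of the Erd\H{o}s--Szekeres exponent.
\end{abstract}

\section{Introduction}

For a graph $G$ and an integer $k\ge2$, the {\it Ramsey number} $r_k(G)$ is the least
$N$ such that, however the edges of $K_N$ are colored with $k$ colors, some color
contains a copy of $G$. We write $r(G)=r_2(G)$. The most studied case is that of
complete graphs. The argument of Erd\H{o}s and Szekeres \cite{ES} gives
$r(K_n)\le 4^n$, and more generally $r_k(K_n)\le k^{kn}$, while Erd\H{o}s \cite{E47}
proved that $r(K_n)>2^{n/2}$ for $n\ge3$. The base $4$ stood until the work of
Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}. It has since been reduced
several times \cite{GNNW,KL}, and Chen, Fan and Wang \cite{CFW} have now brought it
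down to $3.4451$.

Graphs with few edges per vertex behave very differently. Burr and Erd\H{o}s
\cite{BE} conjectured that the Ramsey number of a graph of bounded maximum degree is
linear in its order, and this was proved by Chv\'atal, R\"odl, Szemer\'edi and Trotter
\cite{CRST}. The right dependence on the degree was found only recently by Dragani\'c
and Sudakov \cite{DS}. They showed that $r_k(G)\le k^{8k\Delta}n$ when $G$ has $n$
vertices and maximum degree $\Delta$. The survey \cite{CFS} describes the earlier
history.

These results suggest that, to make the Ramsey number large with a given number of
edges, one should pack the edges as tightly as possible. Erd\H{o}s and Graham
\cite{EG} conjectured that $r(G)\le r(K_n)$ for every graph $G$ with $\binom n2$ edges
and no isolated vertices. This remains open. Erd\H{o}s \cite{E84} later asked for the
weaker statement that $r(G)\le 2^{c\sqrt m}$ for an absolute constant $c$, where $m$ is
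the number of edges. Alon, Krivelevich and Sudakov \cite{AKS} proved this for
bipartite graphs, and proved it in general with an extra factor $\log m$ in the
exponent. Sudakov \cite{S} then settled the question with $c=250$. For more colors,
Johst and Person \cite{JP} obtained $r_k(G)\le k^{6km^{2/3}}$, and Dragani\'c and
Sudakov \cite{DS} proved that $r_k(G)\le k^{16k\sqrt m}$. For two colors the latter
bound gives $c=32$.

It is now natural to ask how small $c$ can be. A complete graph with $m$ edges has
about $\sqrt{2m}$ vertices, so its Erd\H{o}s--Szekeres bound is
$2^{(2+o(1))\sqrt{2m}}$, which corresponds to $c=2\sqrt2\approx2.83$. The
Erd\H{o}s--Graham conjecture predicts that this bound holds for all graphs with $m$
edges. We prove it with the coefficient $2$ replaced by $7/3$.

\begin{theorem}\label{main}
Every graph $G$ with $m\ge 1$ edges and no isolated vertices satisfies
$$r(G)\le 2^{13}m^2\cdot 2^{\frac73\sqrt{2m}}.$$
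In particular, $r(G)\le 2^{3.3\sqrt m}<10^{\sqrt m}$ for all sufficiently large $m$.
\end{theorem}

The second assertion holds because $7\sqrt2/3=3.2998\ldots$. The lower bound for
complete graphs shows that $c$ cannot be smaller than $1/\sqrt2$. We do not reach the
Erd\H{o}s--Szekeres constant $2\sqrt 2$, and we explain in the last section where the
remaining loss occurs.

Theorem \ref{main} is the case $k=2$ of the following result. As in \cite{DS}, a single
color contains all the graphs in question.

\begin{theorem}\label{multi}
Let $k\ge2$ and $m\ge1$. If
$$N\ge 16k^9m^2\cdot k^{\frac{4k-1}{3}\sqrt{2m}},$$
then in every $k$-edge-coloring of $K_N$ some color contains every graph with at most
$m$ edges and no isolated vertices.
\end{theorem}

Thus the coefficient of $\sqrt m$ in the exponent drops from $16k$ to less than
$1.89k$. For complete graphs the Erd\H{o}s--Szekeres argument gives $\sqrt2\,k$.

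Section 2 contains three auxiliary lemmas. In Section 3 we prove an embedding lemma,
which builds on the method of \cite{DS}, and deduce Theorem \ref{multi}. We close with
some remarks and open problems. The proofs are self-contained. Throughout, the colors
are the elements of $[k]=\{1,\ldots,k\}$. For a vertex $u$ and vertex sets $A,B$ of a
graph, $d_A(u)$ is the number of neighbors of $u$ in $A$, $e(A)$ is the number of edges
inside $A$, and $e(A,B)$ is the number of edges between $A$ and $B$.

\section{Colored sequences and other tools}

We work with the sequences of vertices that the Erd\H{o}s--Szekeres argument
produces, and we keep their vertices of all colors.

\begin{definition}
A pattern of length $p$ is a word $\sigma=\sigma_1\ldots\sigma_p$ with letters in
$[k]$. In a $k$-edge-coloring of $K_N$, a $\sigma$-sequence is a sequence
$(x_1,\ldots,x_p)$ of distinct vertices such that the edge $x_ix_j$ has color
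$\sigma_i$ whenever $i<j$. The number of $\sigma$-sequences is denoted by $f(\sigma)$.
For the empty pattern this number is $1$.
\end{definition}

Two properties are immediate. For each color $c$, the vertices $x_i$ with $\sigma_i=c$
form a clique of color $c$. Also, if we delete some positions from a
$\sigma$-sequence, we obtain a $\tau$-sequence, where $\tau$ arises from $\sigma$ by
deleting the same positions.

Counting such sequences is a standard way to find many monochromatic cliques (see,
e.g., \cite{C}). We need more than a large count. We need to know that, after any $z$
positions of a sequence are erased, there are on average about $k^{z^2/2}$ or more ways
to fill them in again. Our first lemma achieves this by an extremal choice of the
pattern. A related choice of the order of a monochromatic clique, based on ratios of
clique counts, is made by Chen and Lin \cite{CL}.

\begin{lemma}\label{pattern}
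Let $\ell$ and $b$ be positive integers and let $N=k^{\ell+b}$. For every
$k$-edge-coloring of $K_N$ there is a pattern $\sigma$ of length $\ell$ with
$f(\sigma)>0$ such that
$$f(\sigma)\ge k^{bz+\binom z2}f(\tau)$$
for every $0\le z\le \ell$ and every pattern $\tau$ of length $\ell-z$.
\end{lemma}

\begin{proof}
Put $a_0=N$ and $a_{j+1}=(a_j-1)/k$. Since $k\ge2$, induction gives
$a_j\ge Nk^{-j}-1$. Hence
\begin{equation}\label{aj}
a_{\ell-i}\ge k^{b+i}-1\ge k^{b+i-1}\qquad\text{for }1\le i\le\ell .
\end{equation}
Give a pattern $\tau$ of length $p\le\ell$ the weight
$$g(\tau)=\frac{f(\tau)}{a_0a_1\cdots a_{p-1}}.$$
Among the patterns of maximum weight, let $\sigma$ be a longest one, and let $p$ be its
length. Patterns of length $0$ or $1$ have weight $1$, so $p\ge1$ and $f(\sigma)>0$.

We claim that $p=\ell$. Suppose that $p<\ell$, and let $\pi$ be $\sigma$ with its last
letter removed. For a $\pi$-sequence $\mathbf x=(x_1,\ldots,x_{p-1})$, let
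$Y(\mathbf x)$ be the set of vertices joined to $x_i$ in color $\pi_i$ for every $i$.
The sizes of these sets add up to $f(\sigma)$. Their average size is therefore
$\mu=f(\sigma)/f(\pi)$, and $\mu\ge a_{p-1}$ because $g(\sigma)\ge g(\pi)$. By
convexity, the number of triples $(\mathbf x,y,y')$ with distinct
$y,y'\in Y(\mathbf x)$ is at least
$$f(\pi)\mu(\mu-1)=f(\sigma)(\mu-1)\ge k\,a_pf(\sigma).$$
So for some color $c$ there are at least $a_pf(\sigma)$ such triples in which $yy'$ has
color $c$. They are $\sigma'$-sequences, where $\sigma'$ is $\pi$ followed by two
letters $c$. Then $\sigma'$ has length $p+1$ and $g(\sigma')\ge g(\sigma)$, contrary to
the choice of $\sigma$.

Thus $p=\ell$. If $\tau$ has length $\ell-z$, then $g(\sigma)\ge g(\tau)$ says that
$f(\sigma)\ge a_{\ell-z}\cdots a_{\ell-1}f(\tau)$, and the lemma follows from
(\ref{aj}).
\end{proof}

Next we decide which vertices of the graph to place on a clique of a given size $t$.
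The proofs in \cite{AKS,S,DS} set aside vertices of large degree. For our purposes it
is better to minimize a weighted count of edges, in the manner of Lov\'asz's
decomposition theorem \cite{Lo}.

\begin{lemma}\label{partition}
Let $t\ge1$, and let $G$ be a graph with at least $t$ vertices and at most $m$ edges.
Then $V(G)$ has a partition $A\cup B$ with $|A|=t$ such that
$$d_A(u)+2d_B(u)\le \frac{2m}{t}\qquad\text{for every }u\in B.$$
\end{lemma}

\begin{proof}
Choose a partition with $|A|=t$ that minimizes $e(A)+2e(A,B)+4e(B)$. This quantity
equals $\sum_{vw\in E(G)}q_vq_w$, where $q_v=1$ for $v\in A$ and $q_v=2$ for $v\in B$.
Write $Q(v)=d_A(v)+2d_B(v)$ for the sum of $q_w$ over the neighbors $w$ of $v$.

Exchanging $u\in B$ with $v\in A$ lowers $q_u$ by one and raises $q_v$ by one. The sum
then changes by $Q(v)-Q(u)-1$ if $uv$ is an edge, and by $Q(v)-Q(u)$ otherwise. By
minimality, $Q(u)\le Q(v)$ in both cases. Adding these inequalities over $v\in A$ gives
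$$t\,Q(u)\le\sum_{v\in A}Q(v)=2e(A)+2e(A,B)\le 2m.$$
\end{proof}

We have no control over how often each color occurs in the pattern given by Lemma
\ref{pattern}. The following inequality covers all possibilities.

\begin{lemma}\label{balance}
Let $s>0$, and let $t_1,\ldots,t_k$ be nonnegative numbers with sum
$\ell\ge(k+\frac13)s$. Then the set $I=\{c: t_c>s\}$ is nonempty and
$$\sum_{c\in I}\Big(t_c-\frac{s^2}{t_c}\Big)\ge \ell-ks+\frac s4 .$$
\end{lemma}

\begin{proof}
Put $y_c=t_c-s$ and $y=\sum_{c\in I}y_c$. Then $y\ge\ell-ks\ge s/3$, so $I$ is nonempty
and $y/(s+y)\ge1/4$. For $c\in I$ we have
$$t_c-\frac{s^2}{t_c}=y_c+\frac{sy_c}{s+y_c}\ge y_c+\frac{sy_c}{s+y}.$$
The sum over $I$ is therefore at least $y+sy/(s+y)\ge \ell-ks+s/4$.
\end{proof}

\section{Proof of the main result}

We first outline the argument. Its starting point is the embedding method of Dragani\'c
and Sudakov \cite{DS}. They fix a monochromatic clique and embed the graph in rounds,
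one for each vertex of the clique. In every round, each unembedded vertex $u$ has a set
of candidates which contains the current clique vertex. If these sets are small in many
rounds, then a large part of the clique can be reconstructed from the images of the
neighbors of $u$. This is impossible for a suitably chosen clique, provided that there
are many cliques. To embed a graph with $m$ edges, they place its vertices of large
degree on one part of a clique and use a disjoint part to run the rounds.

We change this scheme in three ways. First, each vertex of the clique does both jobs.
It is the image of a vertex $v$ of the graph, and it also supplies a round to all the
non-neighbors of $v$. Now only the clique vertices assigned to non-neighbors of $u$ can
be reconstructed, and these may sit at arbitrary positions. This is why we need Lemma
\ref{pattern}. Second, we try to embed in several colors at once along a single
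$\sigma$-sequence. If all attempts fail, we reconstruct the vertices of all these colors
together. This is a gain, because the cost of the reconstruction is linear in the number
of neighbors involved, while the exponent in Lemma \ref{pattern} is quadratic in $z$.
Third, in each round we serve the vertices with the most candidates first and choose
their images at random. As a result, a round in which $u$ has to give way to a neighbor
is as useful in the count as a round in which $u$ has few candidates.

The next lemma makes this precise.

\begin{lemma}\label{embed}
Let $\ell,b,n$ be positive integers with $k^{b-1}\ge2n$, and put $N=k^{\ell+b}$ and
$\Lambda=\log_k(\ell N+1)$. Given a $k$-edge-coloring of $K_N$, let $\sigma$ be a
pattern as in Lemma \ref{pattern}, and let $t_c$ be the number of its letters equal to
$c$. Let $I$ be a nonempty set of colors. For each $c\in I$, let $G_c$ be a graph on at
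most $n$ vertices, with a partition $V(G_c)=A_c\cup B_c$ such that $|A_c|=t_c$. Suppose
that for every choice of vertices $u_c\in B_c$, $c\in I$, the numbers
$$z=\sum_{c\in I}\big(t_c-d_{A_c}(u_c)\big)\qquad\text{and}\qquad
D=\sum_{c\in I}d_{B_c}(u_c)$$
satisfy
\begin{equation}\label{cond}
\frac{z^2}{2}-\Lambda D>k\log_k n .
\end{equation}
Then for some $c\in I$ there is a copy of $G_c$ in color $c$.
\end{lemma}

\begin{proof}
For each $c\in I$, fix a bijection $j\mapsto v_j$ from $\{j:\sigma_j=c\}$ to $A_c$. Call
a position $j$ {\it free} for $u\in B_c$ if $\sigma_j=c$ and $uv_j$ is not an edge of
$G_c$. Thus $u$ has $t_c-d_{A_c}(u)$ free positions.

Choose a $\sigma$-sequence $\mathbf x=(x_1,\ldots,x_\ell)$ uniformly at random, and map
each $v_j$ to $x_j$. This embeds $G_c[A_c]$ in color $c$ for every $c\in I$. We try to
extend these embeddings in rounds $j=\ell,\ell-1,\ldots,1$, in this order. Images of
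different graphs $G_c$ are allowed to overlap.

In round $j$ let $c=\sigma_j$, and do nothing if $c\notin I$. Otherwise, for each
unembedded $u\in B_c$ for which $j$ is free, let $C_j(u)$ be the set of vertices of
$K_N$ that are joined in color $c$ to all of the following:
\begin{itemize}
\item[(i)] the vertices $x_i$ with $i<j$ and $\sigma_i=c$;
\item[(ii)] the vertices $x_i$ with $i>j$ and $\sigma_i=c$ such that $uv_i$ is an edge
of $G_c$;
\item[(iii)] the images of the neighbors of $u$ in $B_c$ that were embedded in rounds
$i>j$.
\end{itemize}
Call such a vertex $u$ {\it active} if $|C_j(u)|\ge2n$. Go through the active vertices
in non-increasing order of $|C_j(u)|$, breaking ties by a fixed rule. Skip $u$ if one of
its neighbors has already been embedded in this round. Otherwise map $u$ to a uniformly
random vertex of $C_j(u)$ that is not yet the image of a vertex of $G_c$. There are at
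least $|C_j(u)|-n\ge|C_j(u)|/2$ vertices to choose from. Note that the set of vertices
embedded in round $j$ is already determined when the round begins. Only their images are
random.

The resulting partial map of $G_c$ is injective and sends edges to edges of color $c$.
Indeed, if $u$ is embedded in round $j$, then it is not adjacent to $v_j$, so its edges
to $A_c$ are covered by (i) and (ii). Adjacent vertices of $B_c$ are embedded in
different rounds, so the edges inside $B_c$ are covered by (iii). We also have
\begin{equation}\label{contains}
x_j\in C_j(u)\quad\text{whenever } C_j(u)\text{ is defined.}
\end{equation}
To see this, recall that $x_j$ is joined in color $c$ to every other $x_i$ with
$\sigma_i=c$. Moreover, by (i), it is joined in color $c$ to every image chosen for
$G_c$ in a round $i>j$.

Fix vertices $u_c\in B_c$, $c\in I$, with $z$ and $D$ as in the statement. Let $E$ be
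the event that none of them is ever embedded. We shall prove that
\begin{equation}\label{goal}
\mathbb P(E)\le k^{\Lambda D-z^2/2}.
\end{equation}
By (\ref{cond}), this is less than $n^{-k}$. There are at most $n^k$ choices of the
vertices $u_c$. So with positive probability none of the corresponding events occurs, and
then some $G_c$ is embedded completely. It remains to prove (\ref{goal}).

Let $M$ be the set of positions that are free for one of the vertices $u_c$. Then
$|M|=z$. Let $\tau$ be the pattern obtained from $\sigma$ by deleting the positions in
$M$. The {\it record} of a run lists, for every $c\in I$ and every neighbor of $u_c$ in
$B_c$, either the round in which this neighbor was embedded together with its image, or
the fact that it was never embedded. There are at most $(\ell N+1)^D=k^{\Lambda D}$
possible records.

Fix a possible record $R$. For $j\in M$ with $\sigma_j=c$, define a set $C_j$ by
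(i)--(iii) with $u=u_c$, taking the rounds and images in (iii) from $R$. The positions
in (ii) do not belong to $M$. Hence $C_j$ depends only on $R$, on the vertices $x_i$ with
$i\notin M$, and on the vertices $x_i$ with $i\in M$ and $i<j$. Put
$$p_j=\begin{cases}2n/|C_j| & \text{if }x_j\in C_j,\\ 0&\text{otherwise.}\end{cases}$$
We claim that for every $\sigma$-sequence $\mathbf x$,
\begin{equation}\label{record}
\mathbb P\big(E\text{ occurs and the record is }R\ \big|\ \mathbf x\big)
\le\prod_{j\in M}p_j .
\end{equation}

Say that a run is {\it consistent} at the start or end of a round if no $u_c$ has been
embedded so far, and the rounds completed so far have treated the neighbors of the
vertices $u_c$ exactly as $R$ prescribes. Let $j\in M$ and $c=\sigma_j$, and condition on
$\mathbf x$ and on any history that is consistent at the start of round $j$. It is enough
to show that the run is still consistent at the end of this round with probability at
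most $p_j$, since (\ref{record}) then follows by multiplying over the rounds.

For such a history $C_j(u_c)=C_j$, so $p_j=2n/|C_j|$ by (\ref{contains}). If $|C_j|<2n$,
then $p_j>1$ and there is nothing to prove. Otherwise $u_c$ is active. If it is embedded
in this round, consistency is lost. If it is skipped, then some neighbor $w\in B_c$ of
$u_c$ is embedded in this round before the turn of $u_c$, and therefore
$|C_j(w)|\ge|C_j|$. The history determines which of these two cases occurs, and it
determines the first such neighbor $w$. For the run to stay consistent, $w$ must receive
the one image prescribed by $R$. This has probability at most
$2/|C_j(w)|\le2/|C_j|\le p_j$, which proves (\ref{record}).

We now sum the right-hand side of (\ref{record}) over all $\sigma$-sequences. The
vertices $x_i$ with $i\notin M$ form a $\tau$-sequence, so there are at most $f(\tau)$
choices for them. Fix them, and let the vertices $x_j$, $j\in M$, range over all of
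$V(K_N)$. The factor $p_j$ does not depend on any $x_i$ with $i\in M$ and $i>j$, and its
sum over $x_j$ is at most $2n$ whatever the other vertices are. Summing over the
positions of $M$ from the largest to the smallest, we therefore get at most $(2n)^z$.
Adding over all records and using Lemma \ref{pattern} and $2n\le k^{b-1}$, we conclude
that
$$\mathbb P(E)\le k^{\Lambda D}\,(2n)^z\,\frac{f(\tau)}{f(\sigma)}
\le k^{\Lambda D+(b-1)z-bz-\binom z2}\le k^{\Lambda D-z^2/2}.$$
This is (\ref{goal}).
\end{proof}

\vspace{0.1cm}
\noindent{\bf Proof of Theorem \ref{multi}.}
Put $n=2m$ and $s=\sqrt{2m}$. Let $b$ be the least integer with $k^b\ge4mk$, and let
$$\ell=\Big\lceil\frac{4k-1}{3}\,s\Big\rceil+b+4 .$$
Since $k^b<4mk^2$, we have
$$k^{\ell+b}\le k^{2b+5}\,k^{\frac{4k-1}{3}s}<16k^9m^2\cdot k^{\frac{4k-1}{3}s}.$$
So it suffices to consider a $k$-edge-coloring of $K_N$ with $N=k^{\ell+b}$. Suppose for
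contradiction that for every color $c$ there is a graph $G_c$, with at most $m$ edges and
no isolated vertices, that has no copy in color $c$. Each $G_c$ has at most $n$ vertices.

Let $\sigma$, $t_c$ and $\Lambda$ be as in Lemma \ref{embed}. Each of the numbers
$\frac43ks$, $b$ and $6$ is at most $k^b$, so
$\ell+1\le\frac43ks+b+6\le3k^b\le k^{2b}$. It follows that
\begin{equation}\label{Lambda}
ks\le \ell\le\Lambda\le\log_k\big((\ell+1)N\big)\le\ell+3b .
\end{equation}
Since $k\ge2$, we have $\ell\ge\frac{4k-1}{3}s\ge(k+\frac13)s$. By Lemma \ref{balance},
the set $I=\{c:t_c>s\}$ is nonempty and
\begin{equation}\label{sum}
\sum_{c\in I}\Big(t_c-\frac{2m}{t_c}\Big)\ge\ell-\frac{4k-1}{4}\,s
\ge\frac{\ell+3b+12}{4}\ge\frac\Lambda4+3 .
\end{equation}
Here we used $3\ell\ge(4k-1)s+3b+12$ and (\ref{Lambda}).

Color $c$ contains a clique of order $t_c$ but no copy of $G_c$, so $G_c$ has more than
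$t_c$ vertices. For each $c\in I$, let $A_c\cup B_c$ be the partition of $V(G_c)$ given by
Lemma \ref{partition} with $t=t_c$. Take any vertices $u_c\in B_c$, $c\in I$, and define
$z$ and $D$ as in Lemma \ref{embed}. By Lemma \ref{partition} and (\ref{sum}),
$$z-2D=\sum_{c\in I}\big(t_c-d_{A_c}(u_c)-2d_{B_c}(u_c)\big)\ge\frac\Lambda4+3 .$$
Consequently
$$\frac{z^2}{2}-\Lambda D\ge\frac{z^2}{2}-\frac\Lambda2\Big(z-\frac\Lambda4-3\Big)
=\frac12\Big(z-\frac\Lambda2\Big)^2+\frac{3\Lambda}{2}\ge\frac{3ks}{2}.$$
Finally, $s<2^{3s/4}$ for all $s>0$, so $k\log_kn\le2k\log_2s<3ks/2$. Thus (\ref{cond})
holds, and Lemma \ref{embed} gives a copy of $G_c$ in color $c$ for some $c\in I$. This
contradiction proves Theorem \ref{multi}. Taking $k=2$ gives Theorem \ref{main}.
\hfill$\Box$

\section{Concluding remarks}

The main question left open is whether
$$r(G)\le 2^{(2+o(1))\sqrt{2m}}$$
for every graph $G$ with $m$ edges and no isolated vertices. Our proof falls short of
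this at one identifiable point. We verify (\ref{cond}) through the linear inequality
$z-2D\ge\Lambda/4+3$. If $z>2D$ were enough, then by Lemma \ref{partition} a single color
with $t_c>\sqrt{2m}$ would do. We could then take $\ell$ close to $k\sqrt{2m}$, which is
the Erd\H{o}s--Szekeres exponent for every $k$. The term $\Lambda/4$ arises because a
record spends a factor of about $N$ on the image of each neighbor, although that image is
known to be adjacent to much of the sequence.

A better choice of the partition alone will not close this gap. Consider a random graph
with $h$ vertices and density $\rho$, and suppose that $k=2$ and $t_1=t_2=t$. For any set
$A$ of $t$ vertices, a typical vertex outside $A$ has about $\rho t$ neighbors in $A$ and
about $\rho(h-t)$ other neighbors. Up to lower order terms, (\ref{cond}) then requires
$t\ge2\rho h/(1+\rho^2)$. For $\rho=1/\sqrt3$ this means $\ell>3.2\sqrt m$. We note also
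that our proof makes no use of the exponential improvements \cite{CGMS,GNNW,KL,CFW} for
complete graphs. It would be very interesting to find a version of Lemma \ref{pattern}
that incorporates them.

Finally, a graph is {\it $d$-degenerate} if each of its subgraphs has a vertex of degree
at most $d$. Every graph with $m$ edges is $\sqrt{2m}$-degenerate, and Sudakov \cite{S}
suggested that $r(G)\le2^{O(d)}n$ for all $d$-degenerate graphs on $n$ vertices. Lee
\cite{L} proved a bound that is linear in $n$ for fixed $d$, and Chen and Lin \cite{CL}
recently obtained $2^{O(d^2)}n$. Our embedding does not settle this problem, since the
record of a vertex lists all its neighbors in $B_c$ and not only those that precede it in
a degeneracy ordering.

\end{document}
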